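\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\uf}{\mathsf{uf}}
\newcommand{\fv}{\mathsf{f}}
\newcommand{\Mc}{M^{\circ}}
\newcommand{\trop}{\mathcal{M}^{\circ}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\hLP}{\widehat{\mathcal{LP}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\ta}{\mathbf{a}}
\newcommand{\tb}{\mathbf{b}}
\newcommand{\tg}{\mathbf{g}}
\newcommand{\thh}{\mathbf{h}}
\newcommand{\tm}{\mathbf{m}}

\begin{document}

\title[Pointed bases and invariant linear forms]{Pointed bases for upper cluster algebras and invariant linear forms}
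\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin described all bases parametrized by tropical points for an injective-reachable upper cluster algebra of full rank. We give a short proof of his theorem, including the existence of such a basis, for skew-symmetrizable seeds and over the integers.

We attach a linear form to each tropical point by expanding in the Laurent monomials of a seed on one side of a hyperplane, and in those of its shift on the other side. The binomial theorem shows that these forms do not depend on the seed, and our basis is dual to them. The only external input consists of the standard properties of cluster variables and their $g$-vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: pointed bases}

Fomin and Zelevinsky \cite{FZ02} introduced cluster algebras with the dual canonical basis in mind. Fock and Goncharov \cite{FG09} later proposed that an upper cluster algebra should have a basis indexed by the tropical points of a dual cluster variety. Three such bases are now available for large classes of seeds.

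\begin{enumerate}
\item The generic basis comes from cluster categories, for skew-symmetric seeds. Plamondon \cite{Pla13} determined its behavior under mutation.
\item The theta basis of Gross, Hacking, Keel and Kontsevich \cite{GHKK18} is defined by counting broken lines in a scattering diagram.
\item The common triangular basis \cite{Qin17} is a basis of Kazhdan--Lusztig type for the quantum algebra. Fei and Liu \cite{FL26} recently constructed it for all injective-reachable quantum seeds by means of a crystal lattice.
\end{enumerate}

Qin \cite{Qin24} explained how these bases are related, by classifying all bases whose leading exponents transform as tropical points. The finite sets in his classification are studied in \cite{RS22,RRS25}. In another direction, Fei \cite{Fei26} obtains bases of upper Laurent phenomenon algebras over a field by minimizing Newton polytopes.

The proof in \cite{Qin24} has three ingredients. The first is a theory of codegrees and support dimensions. The second is a basis criterion, proved with principal framings and the nilpotent Nakayama lemma. The third is a family to which the criterion applies. This family is imported: it consists of generic cluster characters or, in general, of theta functions. The construction of \cite{FL26} supplies a further family, and appeals to Qin's criterion to show that it is a basis. We shall replace all three ingredients by one direct construction.

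\subsection{Main results and comments}

We recall the terms briefly; precise definitions are in Section \ref{sec:prelim}. Let $\Delta^+$ be the set of seeds of an upper cluster algebra $\cU$ over $\Z$, with frozen variables inverted. We assume throughout that the seeds are skew-symmetrizable and of full rank.

Each seed $t$ has a lattice of exponents $\Mc(t)$ with a dominance order $\preceq_t$. A tropical point $\tg\in\trop$ has a representative $\tg_t$ in each $\Mc(t)$. An element of $\cU$ is \emph{pointed at $\tg$} if, in every seed $t$, its Laurent expansion has greatest exponent $\tg_t$, with coefficient $1$. For $\Sigma\subset\Delta^+$, put
\[
\trop_{\prec_\Sigma\tg}=\{\thh\in\trop\mid \thh_t\prec_t\tg_t\text{ for all }t\in\Sigma\}.
\]

\subsubsection*{All bases}

The following is \cite[Theorem 1.2.1]{Qin24}.

\begin{Thm}[Qin]\label{thm:main}
Suppose that $\cU$ has an injective-reachable seed.

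(1) Every family $(S_\tg)_{\tg\in\trop}$ in $\cU$ with $S_\tg$ pointed at $\tg$ is a $\Z$-basis of $\cU$, and it contains every cluster monomial.

(2) Such a family $(Z_\tg)$ exists.

(3) The sets $\trop_{\prec_{\Delta^+}\tg}$ are finite. For any choice of $(Z_\tg)$ in (2), the formula
\[
S_\tg=Z_\tg+\sum_{\thh\in\trop_{\prec_{\Delta^+}\tg}}c_{\tg,\thh}Z_\thh
\]
is a bijection from $\prod_{\tg\in\trop}\Z^{\trop_{\prec_{\Delta^+}\tg}}$ onto the set of families in (1).
\end{Thm}

\subsubsection*{An explicit basis}

Injective-reachability gives each seed $t$ a shift $t[1]$. For $h\in\Mc(t)$ there are then two obvious series with leading exponent $h$: the Laurent monomial $x^h$ of $t$, and a Laurent monomial $u^h$ of $t[1]$. Given $m\in\Mc(t)$, choose $u^h$ when $\langle m,h-m\rangle_t$ is defined and positive, and choose $x^h$ otherwise. Here $\langle\ ,\ \rangle_t$ is the pairing \eqref{eq:pairing}. Expand $z$ in the chosen series, and let $\alpha^t_m(z)$ be the coefficient of $x^m$.

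\begin{Thm}\label{thm:dual}
Suppose that $\cU$ has an injective-reachable seed. The linear form $\alpha_\tg=\alpha^t_{\tg_t}$ on $\cU$ does not depend on $t$. The forms $\alpha_\tg$, $\tg\in\trop$, are the coordinates for a $\Z$-basis $(Z_\tg)$ of $\cU$, and $Z_\tg$ is pointed at $\tg$.
\end{Thm}

Theorem \ref{thm:main} follows by a triangular change of basis.

\begin{Rem}[External input]
We quote one result, Theorem \ref{thm:input}: cluster variables are pointed at tropical points, and their $g$-vectors are sign-coherent. It was proved with quiver representations in the skew-symmetric case and with scattering diagrams in general, and we do not reprove it. It concerns cluster variables only, and it is also a preliminary of both \cite{Qin24} and \cite{FL26}. We use no result about theta functions, generic characters or quantum bases.
\end{Rem}

\subsubsection*{Key points in the proofs}

The new step is the definition of the forms $\alpha^t_m$ together with the proof of their invariance (Proposition \ref{prop:invariance}). A mutation multiplies $x^h$ and $u^h$ by binomial series running in opposite directions, and neither series crosses the hyperplane. The dual elements are first obtained as formal series. Their exponents are bounded above by using the seed $t$, and below by using $t[-1]$, so they are Laurent polynomials.

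Several ideas come from earlier work. The reversal of the dominance order between $t$ and $t[-1]$, and its use for finiteness and for recognizing cluster monomials, are due to Qin \cite[Sections 3.3, 3.4, 4.3]{Qin24}. Our final change of basis follows \cite[Section 5.1]{Qin24}. The plan of constructing formal series, comparing them under mutation and then bounding their supports also appears in \cite{FL26}. The forms $\alpha^t_m$ were suggested by the description of theta coefficients in \cite[Section 6]{GHKK18} and by the factorization of wall-crossing transformations in \cite{KS14}; see Section \ref{sec:theta}.

\subsection{Contents}

Section \ref{sec:prelim} fixes notation and proves the facts about shifts that we need. Section \ref{sec:forms} constructs the invariant forms. Section \ref{sec:main} proves Theorems \ref{thm:dual} and \ref{thm:main}. Section \ref{sec:discussion} contains an example and comments, which the proofs do not use.

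\section{Preliminaries}\label{sec:prelim}

\subsection{Mutations and tropical points}

\subsubsection*{Seeds}

Fix a finite set $I=I_\uf\sqcup I_\fv$ of unfrozen and frozen vertices, and positive integers $d_k$ for $k\in I_\uf$. A seed $t$ consists of free generators $x_i$, $i\in I$, of a rational function field $\cF$ over $\Q$, and an integer matrix $\tB=(b_{ik})_{i\in I,k\in I_\uf}$ with $d_jb_{jk}=-d_kb_{kj}$ for unfrozen $j,k$. \emph{Full rank} means that the columns $v_k$ of $\tB$ are linearly independent. We write $x_i(t)$ and $v_k(t)$ when the seed has to be named. Put
\[
\Mc(t)=\Z^I,\qquad V(t)=\bigoplus_{k\in I_\uf}\Z v_k,\qquad P(t)=\bigoplus_{k\in I_\uf}\N v_k .
\]
Let $f_i$ be the unit vectors of $\Mc(t)$, let $\LP(t)=\Z[x_i^{\pm1}]_{i\in I}$, and let $y_k=x^{v_k}$. Define a bilinear pairing $\Mc(t)\times V(t)\to\Z$ by
\begin{equation}\label{eq:pairing}
\langle m,v_k\rangle_t=d_km_k .
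\end{equation}
We call a linear isomorphism $\Mc(s)\to\Mc(t)$ an \emph{isometry} if it maps $V(s)$ onto $V(t)$ and preserves the pairings.

\subsubsection*{Mutations}

Write $[a]_+=\max(a,0)$, applied to vectors entrywise. For $k\in I_\uf$, the seed $t'=\mu_kt$ has $x_i'=x_i$ for $i\ne k$, and
\begin{align*}
x_k'&=x_k^{-1}\bigl(x^{[v_k]_+}+x^{[-v_k]_+}\bigr),\\
b'_{ij}&=\begin{cases}-b_{ij}&k\in\{i,j\},\\ b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+&\text{otherwise.}\end{cases}
\end{align*}
Define a linear isomorphism $\psi:\Mc(t)\to\Mc(t')$ by
\[
\psi m=m+m_k([v_k]_+-2f_k).
\]
Then $y_k'=y_k^{-1}$, and the mutation rules become
\begin{gather}
x^m=(x')^{\psi m}(1+y_k')^{m_k},\label{eq:x}\\
v_k'=-v_k=-\psi v_k,\qquad v_j'=\psi(v_j+[-b_{kj}]_+v_k)\quad(j\neq k).\label{eq:v}
\end{gather}
In particular, $t'$ has full rank. Moreover, $\psi$ is an isometry, since $\langle\psi m,v_k'\rangle_{t'}=-d_km_k=\langle m,-v_k\rangle_t$ and, for $j\ne k$,
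\[
\langle\psi m,v_j'\rangle_{t'}=d_jm_j+d_j[b_{jk}]_+m_k=\langle m,v_j+[-b_{kj}]_+v_k\rangle_t .
\]

The seeds obtained from an initial one by mutations are indexed by the vertices of the $|I_\uf|$-regular tree, and $\Delta^+$ denotes this set of vertices.\footnote{It is harmless that a seed may occur at several vertices. By Proposition \ref{prop:laurent}, the representatives of a tropical point at two such vertices are both the degree of one Laurent polynomial, so they are equal.} The upper cluster algebra is $\cU=\bigcap_{t\in\Delta^+}\LP(t)\subset\cF$. A cluster monomial is an element $x(s)^a$ with $s\in\Delta^+$ and $a\in\N^{I_\uf}\oplus\Z^{I_\fv}$.

\subsubsection*{Tropical points}

The tropical transformation $\phi=\phi_{t',t}$ is
\[
\phi m=\psi m+[-m_k]_+v_k .
\]
It negates the $k$-th coordinate, it agrees with $\psi$ when $m_k\ge0$, and its inverse is $\phi_{t,t'}$. Composition along the tree defines $\phi_{t,s}$ for all seeds. A \emph{tropical point} is a family $\tg=(\tg_t)_{t\in\Delta^+}$ with $\tg_t=\phi_{t,s}\tg_s$. For every $t$, the map $\tg\mapsto\tg_t$ is a bijection $\trop\to\Mc(t)$.

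We shall use the familiar rank one elements
\begin{equation}\label{eq:r}
r_m=x^m(1+y_k)^{[-m_k]_+}=(x')^{\phi m}(1+y_k')^{[m_k]_+}\in\LP(t)\cap\LP(t').
\end{equation}
The second equality follows from \eqref{eq:x}.

\subsection{Formal Laurent series and decompositions}\label{sec:series}

Consider a partially ordered set whose intervals are finite. An integer matrix $A=(A_{mh})$ indexed by it is \emph{unitriangular} if $A_{mm}=1$, and $A_{mh}=0$ unless $m\preceq h$. Such a matrix has the unitriangular inverse
\begin{equation}\label{eq:inverse}
A^{-1}=\sum_{n\ge0}(1-A)^n,
\end{equation}
in which each entry is a finite sum. This formula does not mention the order. Hence a matrix that is unitriangular for two such orders has the same inverse for both.

Let $P\subset P(t)$ be a submonoid. Write $m\preceq h$ if $m\in h+P$. By full rank, this is a partial order on $\Mc(t)$ with finite intervals. A set is \emph{bounded} if it lies in a finite union of sets $h+P$. A bounded set has only finitely many elements above a given $m$. The formal integer combinations $z$ of the $x^m$ with bounded support form a ring $\hLP_P$. We write $[x^m]z$ for their coefficients.

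A series is \emph{pointed at $h$}, or $P$-pointed of degree $h$, if it is supported in $h+P$ and its coefficient at $h$ is $1$. By the geometric series, the pointed series form a multiplicative group, on which the degree is additive. A \emph{pointed family} $(p_h)$ contains one series pointed at each $h\in\Mc(t)$. An \emph{$m$-form} is a linear map
\[
\hLP_P\to\Z,\qquad z\mapsto [x^m]z+\sum_{h\succ m}a_h\,[x^h]z\qquad(a_h\in\Z).
\]

\begin{Lem}[Decomposition]\label{lem:dec}
Let $(p_h)$ be a pointed family.

(1) Every $z\in\hLP_P$ is uniquely a sum $\sum_hc_hp_h$, where the integers $c_h$ have bounded support. The map $z\mapsto c_m$ is an $m$-form.

(2) The series $z$ is pointed at $g$ if and only if $c_g=1$ and $c_h=0$ for all $h\not\preceq g$.

(3) Any $m$-form can be applied to $\sum_hc_hp_h$ term by term.
\end{Lem}

\begin{proof}
The matrix $([x^m]p_h)$ and its inverse are unitriangular, which gives (1) and (2). For (3), only the finitely many nonzero terms $c_hp_h$ with $h\succeq m$ involve exponents $\succeq m$.
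\end{proof}

Except in the proof of Lemma \ref{lem:change}, we take $P=P(t)$. The order is then the \emph{dominance order} $\preceq_t$ of \cite{Qin17}, and we write $\hLP(t)$ for the ring and $\deg^t$ for the degree. The localization of $\LP(t)$ at its pointed elements is a subring of both $\cF$ and $\hLP(t)$. We regard the rational functions in this subring as series.

\subsection{Cluster expansions and $g$-vectors}

\begin{Thm}\label{thm:input}
Let $s,t\in\Delta^+$.

(1) Each $x_i(s)$ lies in $\LP(t)$ and is pointed there at $\phi_{t,s}f_i$.

(2) For each $k\in I_\uf$, the $k$-th coordinates of the vectors $\deg^tx_i(s)$, $i\in I$, are all nonnegative or all nonpositive.
\end{Thm}

This combines the Laurent phenomenon \cite{FZ02} with Corollary 6.3 and Conjectures 5.4, 6.13 and 7.12 of \cite{FZ07}. The conjectures were proved in \cite{DWZ10} for skew-symmetric matrices. For the general case see \cite[Corollary 5.5, Theorem 5.11]{GHKK18} and \cite[Proposition 4.2]{NZ12}. The frozen coordinates are covered by completing $\tB$ to a square skew-symmetrizable matrix.

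By (1), we have $\LP(s)\subset\hLP(t)$ for all $s,t$. We also obtain a linear map
\[
\psi_{t,s}:\Mc(s)\to\Mc(t),\qquad a\mapsto\deg^tx(s)^a .
\]
For a given edge $t'=\mu_kt$, say that $s$ \emph{lies on the side of $t$} if the coordinates in (2) are nonnegative. For example, $t$ lies on its own side. Since $\phi$ negates the $k$-th coordinate, every seed lies on the side of $t$ or on the side of $t'$. Since $\phi m=\psi m$ when $m_k\ge0$, we have
\begin{equation}\label{eq:side}
\psi_{t',s}=\psi\circ\psi_{t,s}\qquad\text{if $s$ lies on the side of $t$.}
\end{equation}
Thus, on whichever side $s$ lies, $\psi_{t,s}$ and $\psi_{t',s}$ differ by an isometry. As $\psi_{s,s}$ is the identity, every $\psi_{t,s}$ is an isometry. In particular, the Laurent monomials of any seed form a pointed family in $\hLP(t)$.

\subsection{Injective-reachability}

Write $\equiv$ for congruence modulo $\Z^{I_\fv}$. A seed $t[1]$ is a \emph{shift} of $t$ if there is a permutation $\sigma$ of $I_\uf$ with
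\[
\deg^tx_{\sigma j}(t[1])\equiv-f_j\qquad(j\in I_\uf).
\]
A seed is \emph{injective-reachable} if it has a shift. In that case, $u^h$ denotes the Laurent monomial of $t[1]$ with $\deg^tu^h=h$.

The next lemma is essentially known; see \cite{Mul16,Qin17} and \cite[Proposition 3.3.11]{Qin24}. We include a proof.

\begin{Lem}\label{lem:shift}
Let $t[1]$ be a shift of $t$, with permutation $\sigma$.

(1) The map $\psi_{t,t[1]}$ sends $v_{\sigma j}(t[1])$ to $-v_j$. Hence it and its inverse reverse the dominance orders.

(2) Let $t'=\mu_kt$. Then $t'[1]:=\mu_{\sigma k}(t[1])$ is a shift of $t'$, with the same permutation. It lies on the side of $t$, and its Laurent monomial of degree $h$ in $t$ is
\begin{equation}\label{eq:w}
w^h=u^h(1+u^{v_k})^{h_k}.
\end{equation}
\end{Lem}

\begin{proof}
Put $\Psi=\psi_{t,t[1]}$, so that $(\Psi a)_i=-a_{\sigma i}$ for $i\in I_\uf$.

(1) As $\Psi$ is an isometry, we can write $\Psi v_{\sigma j}(t[1])=\sum_ic_iv_i$, and pairing with $\Psi f_{\sigma i}\equiv-f_i$ gives $-d_ic_i=d_{\sigma j}\delta_{ij}$. So this vector is a negative multiple of $v_j$. It belongs to a $\Z$-basis of $V(t)$, and therefore equals $-v_j$.

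(2) Put $v=v_{\sigma k}(t[1])$. By (1), its coordinate at $\sigma i$ is $b_{ik}$ for $i\in I_\uf$. The new variable of $t'[1]$ is
\[
x(t[1])^{[v]_+-f_{\sigma k}}\bigl(1+x(t[1])^{-v}\bigr)=u^q(1+u^{v_k}),
\]
where $q=\Psi([v]_+-f_{\sigma k})\equiv f_k-[v_k]_+$. Its degree in $t$ is $q$, and $q_k=1$. Every other variable of $t'[1]$ is some $u^h$ with $h_k=0$. Thus $t'[1]$ lies on the side of $t$, and \eqref{eq:w} holds for its variables, hence for their Laurent monomials. By \eqref{eq:side}, the degrees in $t'$ are obtained by applying $\psi$. This map fixes the vectors with $h_k=0$, and $\psi q\equiv-f_k$. So $t'[1]$ is a shift of $t'$.
\end{proof}

From now on, we assume that some seed has a shift. Propagating this shift along the tree by (2), we obtain a shift $t[1]$ of every seed $t$, such that $(\mu_kt)[1]=\mu_{\sigma k}(t[1])$. The image of $t\mapsto t[1]$ is closed under mutations. Therefore every seed $t$ is the shift of a seed $t[-1]$.

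\section{Invariant linear forms}\label{sec:forms}

\subsection{Change of seeds}

\begin{Lem}\label{lem:change}
Let $t'=\mu_kt$. Let $(p_h)$ be a pointed family in $\hLP(t)$ in which each $p_h$ is a Laurent monomial of a seed on the side of $t$. The seed may depend on $h$. Then $p_h$ is pointed at $\psi h$ in $\hLP(t')$, and every $z\in\LP(t)$ has the same decomposition $\sum_hc_hp_h$ in $\hLP(t)$ and in $\hLP(t')$.
\end{Lem}

\begin{proof}
The first claim is \eqref{eq:side}. Put $P=P(t)\cap\psi^{-1}P(t')$, so that $\hLP_P$ is a subring of $\hLP(t)$. In $\hLP(t')$, the element $x^h$ is pointed at $\psi h$. Since $\psi P\subset P(t')$, substituting these series for the $x^h$ defines a ring homomorphism
\[
\iota:\hLP_P\to\hLP(t')
\]
that extends the inclusion of $\LP(t)$. It can be applied term by term to a decomposition in $\hLP_P$, because only finitely many terms contribute to a given coefficient of the image.

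Let $X$ be a variable of a seed on the side of $t$, and put $g=\deg^tX$. Then $X$ is pointed at $\psi g$ in $\hLP(t')$. Its Laurent expansion in $t$ is a finite decomposition in $\hLP(t')$ into the pointed family $(x^h)$. By Lemma \ref{lem:dec}(2), every exponent $h$ of this expansion satisfies $\psi h\in\psi g+P(t')$. We also have $h\in g+P(t)$. So $X$ is $P$-pointed, and in particular invertible in $\hLP_P$.

Consequently each $p_h$ is $P$-pointed, and $\iota$ sends it to its expansion in $\hLP(t')$. Now decompose $z$ into $(p_h)$ in $\hLP_P$, and map the result to the two completions.
\end{proof}

\subsection{Linear forms and their mutations}

\begin{Def}\label{def:alpha}
For a seed $t$ and $m\in\Mc(t)$, put
\[
H^t_m=\{m+v\mid v\in V(t),\ \langle m,v\rangle_t>0\}.
\]
For $z\in\hLP(t)$, let $\alpha^t_m(z)$ be the coefficient of $x^m$ in the decomposition of $z$ into the pointed family
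\[
\{x^h\mid h\notin H^t_m\}\cup\{u^h\mid h\in H^t_m\}.
\]
\end{Def}

Thus $\alpha^t_m$ is an $m$-form, and
\begin{equation}\label{eq:alpha}
\alpha^t_m(x^h)=\delta_{mh}\quad(h\notin H^t_m),\qquad \alpha^t_m(u^h)=0\quad(h\in H^t_m).
\end{equation}

\begin{Prop}[Invariance]\label{prop:invariance}
If $t'=\mu_kt$ and $z\in\LP(t)\cap\LP(t')$, then $\alpha^t_m(z)=\alpha^{t'}_{\phi m}(z)$ for all $m\in\Mc(t)$.
\end{Prop}

\begin{proof}
After exchanging $t$ and $t'$ if necessary, we have $m_k\ge0$, so $\phi m=\psi m$. Put $H=H^t_m$. Since $\psi$ is an isometry, $H^{t'}_{\psi m}=\psi H$. Since $\langle m,v_k\rangle_t=d_km_k\ge0$, the set $H$ is stable under adding $v_k$, and its complement is stable under subtracting $v_k$.

Both $t$ and $t'[1]$ lie on the side of $t$. So Lemma \ref{lem:change} gives a decomposition
\[
z=\sum_{h\notin H}c_hx^h+\sum_{h\in H}c_hw^h
\]
that is valid in both completions. We apply the two forms term by term and show that each gives $c_m$.

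First work in $\hLP(t)$. For $h\in H$, formula \eqref{eq:w} reads
\[
w^h=\sum_{i\ge0}\binom{h_k}{i}u^{h+iv_k},
\]
and all $h+iv_k$ lie in $H$. By \eqref{eq:alpha}, we get $\alpha^t_m(w^h)=0$ and $\alpha^t_m(z)=c_m$.

Next work in $\hLP(t')$. For $h\in H$, the element $w^h$ is the Laurent monomial of $t'[1]$ of degree $\psi h\in\psi H$, so $\alpha^{t'}_{\psi m}(w^h)=0$. For $h\notin H$, formula \eqref{eq:x} reads
\[
x^h=\sum_{i\ge0}\binom{h_k}{i}(x')^{\psi(h-iv_k)},
\]
and no $h-iv_k$ lies in $H$. Hence $\alpha^{t'}_{\psi m}(x^h)$ equals $\binom{h_k}{i}$ if $h=m+iv_k$ with $i\ge0$, and is zero otherwise. If $i>0$, then $h\notin H$ forces $m_k=0$. In that case $h_k=0$ and the binomial coefficient vanishes. Thus $\alpha^{t'}_{\psi m}(x^h)=\delta_{mh}$, and $\alpha^{t'}_{\psi m}(z)=c_m$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The dual basis}

We now index by tropical points, and write $\alpha^t_\tm$ for $\alpha^t_{\tm_t}$. These forms separate the elements of $\hLP(t)$: a nonzero $z$ has a maximal exponent $m$, and then $\alpha^t_m(z)=[x^m]z\neq0$.

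Take any family $(p_\thh)$ in $\hLP(t)$ with $p_\thh$ pointed at $\thh_t$. The matrix $A=(\alpha^t_\tm(p_\thh))$ is unitriangular for $\preceq_t$. By Lemma \ref{lem:dec}, the series
\begin{equation}\label{eq:Z}
Z^t_\tg=\sum_{\thh}(A^{-1})_{\thh\tg}\,p_\thh
\end{equation}
is pointed at $\tg_t$ and satisfies $\alpha^t_\tm(Z^t_\tg)=\delta_{\tm\tg}$ for all $\tm$. The last property determines it, so it does not depend on the family $(p_\thh)$.

For a seed $s$, put
\[
\eta_s(\tg)=\psi_{s[-1],s}^{-1}\,\tg_{s[-1]}\in\Mc(s).
\]

\begin{Prop}\label{prop:laurent}
For every $\tg\in\trop$, the series $Z^t_\tg$, $t\in\Delta^+$, are the Laurent expansions of a single element $Z_\tg\in\cU$. Moreover, $\eta_s(\tg)\preceq_s\tg_s$ for every seed $s$.
\end{Prop}

\begin{proof}
Fix $s$. For each seed $t$, decompose $Z^t_\tg$ in $\hLP(t)$ into the Laurent monomials of $s$:
\begin{equation}\label{eq:c}
Z^t_\tg=\sum_{a\in\Mc(s)}c^t_a\,x(s)^a .
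\end{equation}

We claim that $c^t_a$ does not depend on $t$. Let $t'=\mu_kt$. The element $r_\thh:=r_{\thh_t}$ of \eqref{eq:r} lies in $\LP(t)\cap\LP(t')$. It is pointed at $\thh_t$ in $t$ and at $\thh_{t'}$ in $t'$. Use this family in \eqref{eq:Z} for both seeds. By Proposition \ref{prop:invariance} the two matrices $A$ coincide, and by \eqref{eq:inverse} so do their inverses. Thus $Z^t_\tg$ and $Z^{t'}_\tg$ have the same coefficients with respect to $(r_\thh)$. Apply Lemma \ref{lem:change} at whichever of $t,t'$ has $s$ on its side. It shows that the coefficient of $x(s)^a$ in each $r_\thh$ is the same in the two completions. Taking this coefficient term by term gives $c^t_a=c^{t'}_a$, as claimed.

Write $c_a$ for the common value, and suppose that $c_a\ne0$. Lemma \ref{lem:dec}(2) gives $\psi_{t,s}a\preceq_t\tg_t$ for every $t$. Take $t=s$ and $t=s[-1]$. By Lemma \ref{lem:shift}(1), we obtain
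\begin{equation}\label{eq:interval}
\eta_s(\tg)\preceq_sa\preceq_s\tg_s .
\end{equation}
So the sum \eqref{eq:c} is finite. This shows that $Z^s_\tg\in\LP(s)$, and that its expansion in any $\hLP(t)$ is $Z^t_\tg$. As $s$ was arbitrary, the first assertion follows. The second is \eqref{eq:interval} for $a=\tg_s$, where $c_a=1$.
\end{proof}

\begin{Lem}[Finiteness]\label{lem:finite}
Let $s$ be a seed and $\ta,\tb\in\trop$. If $\thh\in\trop$ satisfies $\thh_s\preceq_s\ta_s$ and $\thh_{s[-1]}\preceq_{s[-1]}\tb_{s[-1]}$, then
\[
\eta_s(\tb)\preceq_s\thh_s\preceq_s\ta_s .
\]
In particular, there are only finitely many such $\thh$.
\end{Lem}

\begin{proof}
Lemma \ref{lem:shift}(1) gives $\eta_s(\tb)\preceq_s\eta_s(\thh)$, and Proposition \ref{prop:laurent} gives $\eta_s(\thh)\preceq_s\thh_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
By Proposition \ref{prop:invariance}, the restriction $\alpha_\thh$ of $\alpha^t_\thh$ to $\cU$ does not depend on $t$. By Proposition \ref{prop:laurent}, the element $Z_\tg\in\cU$ is pointed at $\tg$, and $\alpha_\thh(Z_\tg)=\delta_{\thh\tg}$. In particular, the $Z_\tg$ are linearly independent.

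Let $z\in\cU$ and fix a seed $s$. If $\alpha_\thh(z)\neq0$, then in each of the seeds $s$ and $s[-1]$ the representative of $\thh$ is dominated by one of the finitely many exponents of $z$. By Lemma \ref{lem:finite}, the sum $\sum_\thh\alpha_\thh(z)Z_\thh$ is finite. Every form $\alpha_\tm$ takes the same value on this sum and on $z$, so the sum equals $z$.
\end{proof}

\subsection{Classification of pointed bases}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:dual} gives (2). Lemma \ref{lem:finite} with $\ta=\tb=\tg$ shows that $D(\tg):=\trop_{\prec_{\Delta^+}\tg}$ is finite.

Let $(Z_\tg)$ be a basis of $\cU$ with $Z_\tg$ pointed at $\tg$, such as that of Theorem \ref{thm:dual}. The expression of $S\in\cU$ in this basis is finite, so it is the decomposition of $S$ in every $\hLP(t)$. Lemma \ref{lem:dec}(2) therefore gives
\begin{equation}\label{eq:class}
S\text{ is pointed at }\tg\iff S\in Z_\tg+\sum_{\thh\in D(\tg)}\Z Z_\thh .
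\end{equation}

Let $(S_\tg)$ be a family as in (1). It is linearly independent by Lemma \ref{lem:dec}(1). For $\thh\in D(\tg)$ we have $D(\thh)\subsetneq D(\tg)$. So \eqref{eq:class} and induction on $|D(\tg)|$ show that every $Z_\tg$ lies in its span. Thus it is a basis. It follows that \eqref{eq:class} holds for any choice of the family in (2), which proves (3).

Finally, let $X=x(s)^a$ be a cluster monomial. Label the ends of an edge $t'=\mu_kt$ so that $s$ lies on the side of $t$. Then $(\deg^tX)_k\ge0$, and \eqref{eq:side} gives $\deg^{t'}X=\phi\deg^tX$. Hence $X$ is pointed at a tropical point $\tg$. We have $\tg_{s[-1]}=\psi_{s[-1],s}a$, so $\eta_s(\tg)=a=\tg_s$. By Lemma \ref{lem:finite}, the set $D(\tg)$ is empty. Now \eqref{eq:class} gives $X=Z_\tg=S_\tg$, which completes (1).
\end{proof}

\begin{Rem}
Apart from its last paragraph, this proof applies unchanged when pointedness is required only at the seeds of a set $\Sigma$ containing some pair $t,t[-1]$. One takes $D(\tg)=\trop_{\prec_\Sigma\tg}$. This recovers \cite[Theorem 5.1.2]{Qin24} and the basis criterion \cite[Theorem 4.3.1]{Qin24}.
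\end{Rem}

\section{Related topics and discussion}\label{sec:discussion}

\subsection{Computing the basis}

By \eqref{eq:interval}, the coefficients of $Z_\tg$ solve a finite unitriangular linear system. Its entries are computed from the cluster variables of the shift.

\begin{Eg}[Kronecker type]
Let $I=I_\uf=\{1,2\}$, $d_1=d_2=1$, $v_1=(0,2)$ and $v_2=(-2,0)$. The shift $t[1]=\mu_2\mu_1t$ has the variables
\[
u^{-f_1}=x_1^{-1}(1+y_1),\qquad u^{-f_2}=x_2^{-1}\bigl(1+y_2(1+y_1)^2\bigr).
\]
Take $\tg_t=g=(1,-1)$. Then $\eta_t(\tg)=-g=g+v_1+v_2$, so
\[
Z_\tg=x^g(1+ay_1+by_2+cy_1y_2).
\]
For each of the three lower exponents $m$, the table lists the exponents $h\in H^t_m$ with $m\prec_th\preceq_tg$, and the resulting value of the form.
\[
\begin{array}{c|c|c}
m&h&\alpha^t_m(Z_\tg)\\\hline
g+v_1&\text{none}&a\\
g+v_2&g&b-1\\
g+v_1+v_2&g+v_2&c-b
\end{array}
\]
All three values must vanish. We find the well-known element
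\[
Z_\tg=x^g(1+y_2+y_1y_2)=\frac{x_1^2+1+x_2^2}{x_1x_2}.
\]
\end{Eg}

\subsection{Theta functions}\label{sec:theta}

We explain the origin of Definition \ref{def:alpha}. In \cite[Section 6]{GHKK18}, the coefficient of a theta function $\vartheta_m$ in a function $z$ is read as the coefficient of $x^m$ in the expansion of $z$ at a base point close to $m$. The passage from the positive chamber to such a point is governed by the factorization of the total wall-crossing transformation according to the sign of $\langle m,\cdot\rangle$; see \cite{KS14} and \cite[Theorem 1.17]{GHKK18}. For an injective-reachable seed, the total transformation is $x^h\mapsto u^h$, up to inversion.

Definition \ref{def:alpha} imitates this factorization at the level of linear maps. We therefore expect $Z_\tg$ to be the theta function indexed by $\tg$. This identification is neither proved nor used here, and our argument makes no claim about positivity.

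\end{document}
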